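\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}
\title{Relative Gerbes and the Brauer Group of K\"ahler Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

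\begin{abstract}
Grothendieck asked whether every torsion class in $H^2(X,\cO_X^*)$ comes from an Azumaya algebra. By a theorem of Gabber, this holds for all projective varieties, singular or not. We show that it fails for compact K\"ahler varieties. In every dimension $n\geq3$ there is a normal compact K\"ahler variety with exactly one singular point, which is terminal, whose Brauer group is zero and whose cohomological Brauer group is infinite. For terminal varieties the bound on $n$ is sharp. In dimension twelve the singular point can be taken to be factorial. We compute both groups for the Kummer variety of a generic torus and its partial resolutions, and we give a smooth non-compact K\"ahler counterexample. The classes are constructed from relative gerbes. The case of K\"ahler spaces that are both smooth and compact is not decided here.
\end{abstract}

\chapter{Introduction}

The aim of this paper is to use \emph{relative gerbes} to decide whether Gabber's theorem on Brauer groups extends from projective varieties to compact K\"ahler varieties.

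An Azumaya algebra on a connected complex space $X$ determines a holomorphic gerbe of finite order. Its class lies in the cohomological Brauer group $\Br'(X)=H^2(X,\cO_X^*)_{\rm tors}$, and the classes obtained in this way form the Brauer group $\Br(X)$. Grothendieck~\cite{Gr} asked whether the two groups agree. Gabber proved that they do on every scheme with an ample line bundle, with no condition on the singularities~\cite{dJ}. Edidin, Hassett, Kresch and Vistoli~\cite{EHKV} found a non-separated counterexample by gluing two quadric cones. In the analytic setting, equality was proved by Elencwajg and Narasimhan~\cite{EN} for complex tori and by Huybrechts and Schr\"oer~\cite{HS} for K3 surfaces. Later, Schr\"oer~\cite{Sc} took up the question for arbitrary complex spaces. He gave a topological sufficient condition for equality, and he settled the smooth compact surfaces with $b_1\neq1$. Hotchkiss~\cite{Ho}, who works with manifolds, records that the compact K\"ahler case is wide open. I know of no earlier counterexample among K\"ahler spaces, even singular or non-compact ones.

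Two earlier ideas are used. The first is Shahbazi's notion of a relative gerbe for a map $\Phi:M\to N$~\cite{Sh}. This is a gerbe on $N$ together with a trivialization of its pull-back to $M$, and it glues to a gerbe on the mapping cone of $\Phi$. Here $N$ is the smooth part of a variety and $M$ is a punctured neighborhood of its singular points. The second is Voisin's discovery~\cite{Vo} that a generic complex torus of dimension at least three carries very few coherent sheaves. It was developed by Verbitsky~\cite{Ve}, and Hotchkiss~\cite{Ho} applied it to the period-index problem on the torus itself.

This paper combines the two ideas on the quotient of a generic torus by a finite group. On the smooth part of the quotient, every Azumaya algebra is flat. In order to extend over a singular point it must have trivial monodromy there, and one such point already forces the whole monodromy through a fixed finite group. Relative gerbes are subject to no such restriction. As a result, in every dimension $n\geq3$ there is a normal compact K\"ahler variety $X$, with a single terminal singular point, for which
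\[\Br(X)=0\qquad\text{and}\qquad\Br'(X)\supset(\Q/\Z)^{n^2}.\]

The paper is arranged as follows. Chapter 2 recalls twisted bundles and the gluing of flat relative gerbes. In Chapter 3, I give the form of Voisin's argument that is needed, and I construct generic tori with prescribed finite symmetry groups.

Chapter 4 contains the main results. I determine the Brauer group of the torus quotients and of their partial resolutions (Theorem~\ref{brauer}), and I deduce the counterexamples (Theorem~\ref{main}), including locally factorial ones. Together with Schr\"oer's theorem on surfaces, this shows that $\Br=\Br'$ holds for all compact K\"ahler varieties of dimension $n$ with terminal singularities if and only if $n\leq2$. For partial resolutions of a generic Kummer variety I compute both groups, and I prove that they agree exactly when no singular point is left (Theorem~\ref{kummer}).

In Chapter 5, a second relative gerbe gives a counterexample on a connected open subset of a complex torus. Thus equality fails for compact K\"ahler spaces and for smooth K\"ahler spaces. The question for compact K\"ahler \emph{manifolds} is not answered by this paper.

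\chapter{Flat Relative Gerbes}

\section{Gerbes and Azumaya Algebras}

Let $X$ be a connected reduced complex space. We describe a holomorphic gerbe by an open cover $\{U_a\}$ and an alternating \v Cech cocycle $t_{abc}\in\cO^*(U_{abc})$.

\begin{defn}
A \emph{$t$-twisted sheaf} consists of coherent sheaves $E_a$ on $U_a$ and isomorphisms $\varphi_{ab}:E_b\to E_a$ on $U_{ab}$ such that
\[\varphi_{aa}=1,\qquad\varphi_{ba}=\varphi_{ab}^{-1},\qquad\varphi_{ab}\varphi_{bc}\varphi_{ca}=t_{abc}.\]
It is a \emph{twisted bundle} if the $E_a$ are locally free of positive rank.
\end{defn}

We use the following standard facts~\cite[Chapter 1]{Ca}. Up to equivalence, the category of twisted sheaves depends only on the class $[t]\in H^2(X,\cO_X^*)$, and not on the cover. The Azumaya algebras of class $[t]$ are the algebras $\End(E)$ of the $t$-twisted bundles $E$. The class $[t]$ is zero if and only if there is a $t$-twisted line bundle.

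Let $\mu\subset\C^*$ be the group of all roots of unity. We identify it with $\Q/\Z$ by $a\mapsto\exp(2\pi\sqrt{-1}\,a)$. A gerbe is called \emph{flat} if it is given by a locally constant cocycle with values in $\mu$. For compact $X$, the Kummer sequences give an exact sequence
\begin{equation}\label{kum}
\Pic(X)\otimes\Q/\Z\longrightarrow H^2(X,\mu)\longrightarrow\Br'(X)\longrightarrow0 .
\end{equation}
The image of the first map is the reduction modulo $\Z$ of the $\Q$-span of the first Chern classes in $H^2(X,\Q)$.

\section{Relative Gerbes and Gluing}

Let $\Phi:M\to N$ be a map and $C$ an abelian group. As in~\cite{Sh}, we write $H^\bullet(\Phi,C)$ for the cohomology of the algebraic mapping cone of $\Phi^*$. There is an exact sequence
\begin{equation}\label{les}
H^1(N,C)\to H^1(M,C)\to H^2(\Phi,C)\to H^2(N,C)\to H^2(M,C).
\end{equation}

\begin{defn}
A \emph{flat relative gerbe} for $\Phi$ is a pair $(s,t)$, where $t$ is a flat gerbe on $N$ and $s$ is a locally constant $\mu$-valued \v Cech $1$-cochain on $M$ with $\delta s=\Phi^*t$.
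\end{defn}

In the language of~\cite{Sh}, $s$ is a flat quasi-line bundle for $\Phi^*t$. The class $[(s,t)]\in H^2(\Phi,\mu)$ is the relative holonomy. If $t=1$, then $s$ is a flat line bundle on $M$.

\begin{lem}\label{glue}
Let $X=N\cup W$ be a union of two open sets, and let $\Phi$ be the inclusion of $M=N\cap W$ into $N$. There is an exact sequence
\[H^1(W,C)\longrightarrow H^2(\Phi,C)\longrightarrow H^2(X,C)\longrightarrow H^2(W,C).\]
The image of $[(s,t)]$ in $H^2(X,C)$ restricts to $[t]$ on $N$.
\end{lem}

\begin{proof}
Since $\Phi$ is an inclusion, $H^2(\Phi,C)=H^2(N,M;C)$. By excision this group is $H^2(X,W;C)$. Now use the sequence of the pair $(X,W)$.
\end{proof}

The middle map glues $t$ to the trivial gerbe on $W$, with $s$ as transition data. When $W$ is a cone over $M$, this is the construction on the mapping cone described in~\cite{Sh}.

\chapter{Vector Bundles over Generic Tori}

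In this chapter $T=V/\Lambda$ is a complex torus of dimension $n$.

\section{Standard Connections}

The material of this section is classical. It goes back to Matsushima~\cite{Ma}, and it is a special case of~\cite[Section 3]{Si}.

\begin{defn}
A flat bundle on $T$ is \emph{standard} if it is isomorphic to a direct sum of bundles
\[(P\otimes\C^r,\ \nabla_P+\theta).\]
Here $(P,\nabla_P)$ is a flat unitary line bundle, and $\theta$ is a strictly upper triangular matrix of constant $(0,1)$-forms with $\theta\wedge\theta=0$. The bundle is given the holomorphic structure $\bar\partial_P+\theta$.
\end{defn}

Duals and tensor products of standard bundles are standard. So are their pull-backs under holomorphic affine maps of tori.

\begin{lem}\label{standard}
Every holomorphic homomorphism between standard bundles is parallel. Every holomorphic extension of a standard bundle by a flat unitary line bundle admits a standard connection.
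\end{lem}

\begin{proof}
Consider the Dolbeault complex of $(P\otimes\C^r,\bar\partial_P+\theta)$. If $P$ is non-trivial, it is acyclic. If $P$ is trivial, the inclusion of the subcomplex of constant forms is a quasi-isomorphism. Indeed, since $\theta$ is strictly triangular, the five lemma reduces both claims to the case $r=1$, $\theta=0$. This case is the usual computation of $H^\bullet(T,P)$.

In degree zero, it follows that holomorphic sections of standard bundles are parallel. Applied to a bundle of homomorphisms, this proves the first statement.

For the second statement, tensor with a line bundle so that the extension reads $0\to\cO\to F\to F'\to0$. Write $F'=(\C^r,d+\theta)\oplus F''$, where only non-trivial $P$ occur in $F''$. The extension splits over $F''$. Over the first summand, its class is represented by a row $\eta$ of constant $(0,1)$-forms with $\eta\wedge\theta=0$. Hence $F$ is the sum of $F''$ and the standard bundle with matrix
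$\left(\begin{smallmatrix}0&\eta\\0&\theta\end{smallmatrix}\right)$.
\end{proof}

In particular, a holomorphic bundle has at most one standard connection.

\section{Reflexive Sheaves}

\begin{defn}
The torus $T$ is \emph{generic} if $n\geq3$ and $T$ has no non-zero rational cohomology class of type $(1,1)$ or $(2,2)$.
\end{defn}

A generic torus has no analytic subvariety of codimension one or two, because the class of such a subvariety would be non-zero.

We need the following theorem of Bando and Siu~\cite[Corollary 3]{BS}. \emph{A slope-stable reflexive sheaf on a compact K\"ahler manifold, whose real Chern classes $c_1$ and $c_2$ vanish, is locally free and carries a flat unitary connection.} The argument in the next proof is due to Voisin~\cite{Vo}; see also~\cite{Ve}.

\begin{prop}\label{voisin}
Every reflexive coherent sheaf $F$ on a generic torus is locally free and admits a standard connection.
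\end{prop}

\begin{proof}
We use induction on the rank, and may assume $F\neq0$. Choose a non-zero coherent subsheaf $P\subset F$ of least rank, and replace it by its saturation. Then $P$ is reflexive. It is stable, since it has no non-zero subsheaf of smaller rank. Its first two Chern classes are rational classes of type $(1,1)$ and $(2,2)$, so they vanish. By the theorem of Bando and Siu, $P$ is a flat unitary bundle. As $\Lambda$ is abelian, $P$ is a sum of line bundles. By minimality it has rank one.

The sheaf $Q=F/P$ is torsion free, and $Q^{**}$ is standard by induction. The support of $\tau=Q^{**}/Q$ is a proper analytic subset, so it has codimension at least three. Therefore $\Ext^i(\tau,P)=0$ for $i\leq2$, and
\[\Ext^1(Q^{**},P)\longrightarrow\Ext^1(Q,P)\]
is bijective. Thus $F$ is the preimage of $Q$ in an extension $\widetilde F$ of $Q^{**}$ by $P$. The reflexive sheaves $F\subset\widetilde F$ agree outside the support of $\tau$, so they are equal. Lemma~\ref{standard} completes the proof.
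\end{proof}

\section{Generic Tori with Symmetries}\label{cases}

We consider three kinds of data. Each consists of a lattice $\Lambda$, a finite group $G$ acting on it, and a $G$-invariant complex structure $J_0$ on $V=\Lambda\otimes\R$.

\begin{enumerate}
\item[(a)] Let $\Lambda=\Z^{2n}$ with $n\geq3$, let $G=\{\pm1\}$, and let $J_0$ be arbitrary.
\item[(b)] Let $\Lambda=\Z[\zeta_6]^n\subset\C^n$ with $n\geq3$. Let $G$ be the group of sixth roots of unity, acting by scalars. Let $J_0=\sqrt{-1}\,\operatorname{diag}(1,\dots,1,-1)$.
\item[(c)] Let $G$ be the binary icosahedral group of unit quaternions. Its $\Q$-span is the Hamilton quaternion algebra $D$ over $\Q(\sqrt5)$, and $D\otimes_\Q\R=\mathbb H\times\mathbb H$. Its $\Z$-span is an order $I$ of rank $8$. Let $\Lambda=I^k$ with $k\geq3$, so that $n=4k$. The group acts by left multiplication, and $J_0$ is right multiplication by the quaternion $\mathbf i$.
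\end{enumerate}

In each case $g-1$ is invertible on $V$ for $g\neq1$. Thus $G$ acts freely on $V\setminus0$.

\begin{lem}\label{exist}
In each case there is a $G$-invariant complex structure $J$ on $V$ for which $T=V/\Lambda$ is generic, and for which $(V,J)\cong(V,J_0)$ as representations of $G$. In case {\rm(a)}, one can arrange that $T\times T$ is generic too.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the identity component of the centralizer of $G$ in $GL(V)$. Its Lie algebra $\mathfrak h$ is, respectively,
\[\mathfrak{gl}_{2n}(\R),\qquad\mathfrak{gl}_n(\C),\qquad\mathfrak{gl}_k(\mathbb H)\times\mathfrak{gl}_k(\mathbb H).\]
Let $\mathcal J\subset\mathfrak h$ be the $\mathcal H$-conjugacy class of $J_0$. It is a connected real analytic manifold.

A form $\omega\in\bigwedge^{2p}V^*$ has type $(p,p)$ for $J$ if and only if $J$, acting as a derivation, kills $\omega$. For fixed $\omega$, this holds either on all of $\mathcal J$ or on a closed nowhere dense subset. By Baire's theorem we can choose $J\in\mathcal J$ so that every rational class of type $(p,p)$ for $J$ is killed by all of $\mathcal J$.

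The real span of $\mathcal J$ is an ideal of $\mathfrak h$. It contains $[\mathfrak h,\mathfrak h]$, because $J_0$ has a non-zero component in each simple factor. The complexification of $[\mathfrak h,\mathfrak h]$ is a product of copies of $\mathfrak{sl}_m(\C)$, with $m=2n$, $n$, $2k$ respectively. Moreover, $V\otimes_\R\C$ is a sum of defining representations of these copies. The corresponding product of groups $SL_m(\C)$ therefore contains an element acting as the scalar $\zeta_m$. Hence a non-zero invariant form has degree divisible by $m$.

This rules out degrees $2$ and $4$, except for degree $4$ in case (b) with $n=4$. There the invariant forms are spanned by the determinants of the two defining representations. The element $J_0$ acts on these with eigenvalues $\pm2\sqrt{-1}$, so it kills no non-zero invariant form.

For the last statement, apply the same argument also to the rational forms on $V\oplus V$.
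\end{proof}

Let $\Lambda_G=\Lambda/\sum_g(g-1)\Lambda$, and let $b=\dim H^2(T,\Q)^G$.

\begin{lem}\label{table}
These invariants are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
 & {\rm(a)} & {\rm(b)} & {\rm(c)}\\ \hline
$\Lambda_G$ & $(\Z/2)^{2n}$ & $0$ & $0$\\
$b$ & $n(2n-1)$ & $n^2$ & $2k(2k+1)$
\end{tabular}
\end{center}
The singularity of $V/G$ at the origin is terminal in all three cases. In case {\rm(c)} it is also factorial.
\end{lem}

\begin{proof}
The entries for (a) are clear. In (b) and (c), the group contains $-1$ and an element $w$ with $1+w+w^2=0$. So $\Lambda_G$ is killed by both $2$ and $3$.

In (b), the space $V\otimes_\R\C$ is the sum of two $n$-dimensional eigenspaces, with characters $\zeta_6^{\pm1}$. This gives $b=n^2$. In (c), it is $(U\oplus U')\otimes\C^{2k}$, where $U$ and $U'$ are the two inequivalent irreducible representations $G\to SU(2)$. The invariants in its second exterior power are two copies of $\operatorname{Sym}^2\C^{2k}$.

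By the Reid--Tai criterion~\cite{Re}, $V/G$ is terminal if every $g\neq1$ has age greater than $1$. Here the age is $\sum a_j$, where the eigenvalues of $g$ on $(V,J)$ are $\exp(2\pi\sqrt{-1}\,a_j)$ with $0\leq a_j<1$. In (a) and (c) the age is $n/2$. In (b) the age of $\zeta_6^j$ is $1+(n-2)j/6$ for $1\leq j\leq5$.

Finally, the local divisor class group of $V/G$ is $\Hom(G,\C^*)$. It vanishes in (c), since $G$ is perfect.
\end{proof}

\chapter{Brauer Groups of Torus Quotients}

Let $T=V/\Lambda$ be a generic torus. Let $G\neq1$ be a finite group of automorphisms of the complex Lie group $T$ which acts freely on $V\setminus0$. Put $\Gamma=\Lambda\rtimes G$, and let
\[q:T\longrightarrow Z=T/G=V/\Gamma\]
be the quotient map.

The open set $T^\circ$ on which $G$ acts freely has finite complement. Its image $N$ is the smooth locus of $Z$. A singular point $x$ has a contractible neighborhood $W_x$, which is the quotient of a ball by the stabilizer $\Gamma_x$ of a lift of $x$ to $V$. We take these neighborhoods to be disjoint.

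Fix a set $\Sigma$ of singular points which contains $o=q(0)$. Let
\[\rho:X\longrightarrow Z\]
resolve the singular points \emph{outside} $\Sigma$, by a sequence of blow-ups over those points, with simple normal crossing exceptional divisor. We identify $U=N\cup\Sigma$ with its preimage in $X$. Finite quotients and blow-ups of compact K\"ahler spaces are K\"ahler~\cite{Va}. Thus $X$ is a normal compact K\"ahler variety with singular set $\Sigma$.

\section{Relative Gerbes for the Singular Points}

Let $W=\bigcup_xW_x$, where $x$ runs over all singular points of $Z$. Let $\Phi$ be the inclusion of $M=N\cap W$ into $N$. The components of $M$ are homotopy equivalent to the links $S^{2n-1}/\Gamma_x$. By Lemma~\ref{glue},
\[H^2(\Phi,\mu)\cong H^2(Z,\mu).\]
So a flat relative gerbe for $\Phi$ defines a class in $\Br'(Z)$, and by pull-back a class in $\Br'(X)$.

\begin{lem}\label{link}
We have $H^2(\Gamma_x,\C^*)=0$, $H^2(M,\mu)=0$, and $H^1(M,\Q)=H^2(M,\Q)=0$.
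\end{lem}

\begin{proof}
The group $\Gamma_x$ acts freely on a sphere, so its Sylow subgroups are cyclic or generalized quaternion~\cite[VI.9]{Bro}. These groups have trivial Schur multiplier. Hence $H^2(\Gamma_x,\mu)=H^2(\Gamma_x,\C^*)=0$. Since $S^{2n-1}$ is $2$-connected, the link has the cohomology of $\Gamma_x$ in degrees at most two.
\end{proof}

\begin{lem}\label{purity}
The restriction $H^2(T,\mu)\to H^2(T^\circ,\mu)$ is bijective, and the map $H^2(T,\mu)\to H^2(T^\circ,\cO^*)$ is injective.
\end{lem}

\begin{proof}
The first statement holds because $T\setminus T^\circ$ is finite and $2n\geq6$. All first Chern classes on $T$ vanish, so $H^2(T,\mu)\to H^2(T,\cO^*)$ is injective by~\eqref{kum}.

For a ball $\Delta$ of dimension $n\geq3$, one has $H^1(\Delta\setminus0,\cO)=0$. The exponential sequence gives $H^1(\Delta\setminus0,\cO^*)=0$ and $H^2(\Delta,\cO^*)=0$. By Mayer--Vietoris, $H^2(T,\cO^*)\to H^2(T^\circ,\cO^*)$ is injective.
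\end{proof}

Every $\alpha\in\Br'(X)$ is the class of a flat gerbe. By Lemma~\ref{purity}, its pull-back to $T^\circ$ comes from a unique element $r(\alpha)$ of $H^2(T,\mu)$. This defines a homomorphism
\[r:\Br'(X)\longrightarrow H^2(T,\mu)=\Hom(\textstyle\bigwedge^2\Lambda,\mu).\]
The definition also makes sense when $\Sigma$ is empty.

\begin{prop}\label{many}
There is a homomorphism $B\mapsto\alpha_B$ from $H^2(T,\Q)^G$ to $\Br'(X)$ with $r(\alpha_B)=\exp(2\pi\sqrt{-1}\,B)$. Its image is isomorphic to $(\Q/\Z)^b$.
\end{prop}

\begin{proof}
By~\eqref{les} and Lemma~\ref{link},
\[H^2(\Phi,\Q)=H^2(N,\Q)=H^2(T^\circ,\Q)^G=H^2(T,\Q)^G.\]
So $B$ determines a rational relative class. Its reduction modulo $\Z$ is the class of a flat relative gerbe, and we let $\alpha_B$ be the resulting element of $\Br'(X)$. The formula for $r(\alpha_B)$ follows from Lemma~\ref{glue}.

The kernel of $B\mapsto\alpha_B$ contains the image of $H^2(\Phi,\Z)$, which is a full lattice. By the formula for $r$, it is contained in $H^2(T,\Z)^G$. Hence the kernel is a full lattice.
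\end{proof}

\begin{rem}
In terms of forms, $B$ is a constant invariant $2$-form. On each ball it has an invariant radial primitive, and these define a $1$-form $\tau$ on $M$. The relative class above is that of the relative cocycle $(\tau,B)$.
\end{rem}

\section{Vector Bundles over the Quotient}

Let $A$ be the quotient of $\Gamma$ by the normal subgroup generated by the $\Gamma_x$ with $x\in\Sigma$. Since $o\in\Sigma$ and $\Gamma_o=G$, the group $A$ is a quotient of $\Lambda_G$. Thus $A$ is finite and abelian, and $\Lambda\to A$ is onto. Let $\widetilde U\subset V$ be the preimage of $U$.

\begin{prop}\label{bundles}
Let $E$ be a holomorphic vector bundle on $X$. There is a representation $R$ of $A$ such that the pull-back of $E$ to $\widetilde U$ is $\Gamma$-equivariantly isomorphic to $\widetilde U\times R$. If $E$ is an Azumaya algebra, then $R$ is a matrix algebra, $A$ acts by algebra automorphisms, and the isomorphism respects products.
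\end{prop}

\begin{proof}
The sheaf $\rho_*E$ is coherent by Grauert's theorem. Hence
\[F=(q^*\rho_*E)^{**}\]
is a $G$-equivariant reflexive sheaf on $T$, equal to $q^*E$ over $q^{-1}(U)$. By Proposition~\ref{voisin} it is a vector bundle with a standard connection. The isomorphisms $g^*F\cong F$ are parallel by Lemma~\ref{standard}. So $\Gamma$ acts on the space $R$ of parallel sections of the pull-back of $F$ to $V$, and this pull-back is equivariantly isomorphic to $V\times R$.

Let $v\in V$ lie over a point of $\Sigma$. Near $v$ the bundle is pulled back from $Z$, so the stabilizer of $v$ acts trivially on the fiber at $v$. This fiber is $R$. Therefore the action of $\Gamma$ on $R$ factors through $A$.

If $E$ is an Azumaya algebra, its product extends to a map $F\otimes F\to F$ by Hartogs' theorem. This map is parallel by Lemma~\ref{standard}. It makes $R$ an algebra isomorphic to a fiber of $E$, and it is preserved by $\Gamma$.
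\end{proof}

\begin{cor}\label{trivial}
If $X=Z$ and $A=0$, every holomorphic vector bundle on $X$ is trivial.
\end{cor}

\begin{proof}
A basis of $R$ is a $\Gamma$-invariant frame, and it descends to $Z$.
\end{proof}

\section{The Brauer Group}

Since $\Lambda\to A$ is onto, we may regard $H^2(A,\C^*)=\Hom(\bigwedge^2A,\mu)$ as a subgroup of $H^2(T,\mu)$.

\begin{thm}\label{brauer}
The map $r$ restricts to an isomorphism
\[\Br(X)\cong\Hom(\textstyle\bigwedge^2A,\mu).\]
In particular $\Br(X)$ is finite, and $\Br(X)\neq\Br'(X)$ whenever $b>0$.
\end{thm}

\begin{proof}
Let $\cA$ be an Azumaya algebra of degree $d$ on $X$. Proposition~\ref{bundles} gives a homomorphism $A\to PGL_d(\C)$. Let $\beta\in H^2(A,\C^*)$ be the obstruction to lifting it to $GL_d(\C)$. The pull-back of $\cA$ to $T^\circ$ is the flat algebra with monodromy $\Lambda\to A\to PGL_d(\C)$. Therefore $r[\cA]=\beta$. So $r$ maps $\Br(X)$ into the stated subgroup.

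Next we prove injectivity. Suppose $\beta=0$. Then the homomorphism lifts to a linear representation of the finite abelian group $A$, which is diagonalizable. Hence $R$ contains an $A$-invariant idempotent of rank one. It descends to an idempotent $e\in H^0(U,\cA)$ which has rank one at every point.

Since $Z$ is normal and $Z\setminus U$ is finite, $e$ extends to a section of $(\rho_*\cA)^{**}$. The quotient $(\rho_*\cA)^{**}/\rho_*\cA$ is supported on $Z\setminus U$. If $\mathcal I$ is its annihilator, then $\mathcal Ie\subset\rho_*\cA$. The image $\mathcal S$ of $\rho^*(\mathcal Ie)\to\cA$ is a coherent subsheaf which equals $\cO_Ue$ over $U$.

Write $\cA=\End(E)$ for a twisted bundle $E$, and let $L=(\mathcal S\cdot E)^{**}$. This is a twisted reflexive sheaf of rank one. Over $U$ it is the twisted line bundle $eE$. At the points of $X\setminus U$ it is invertible because $X$ is smooth there. Thus $L$ is a twisted line bundle, and $[\cA]=0$.

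Finally we prove surjectivity. Every $\beta\in H^2(A,\C^*)$ is the obstruction class of a homomorphism $A\to PGL_d(\C)$, for example the twisted regular representation. Let $\Gamma$ act on $\widetilde U\times M_d(\C)$ accordingly. The stabilizers of points of $\widetilde U$ act trivially on $M_d(\C)$, so the quotient is an Azumaya algebra on $U$.

Let $x\notin\Sigma$ be a singular point of $Z$. By Lemma~\ref{link}, the homomorphism $\Gamma_x\to PGL_d(\C)$ lifts to $GL_d(\C)$. So on $W_x\setminus x$ the algebra is $\End(E_x)$ for a flat vector bundle $E_x$. A flat bundle on the complement of a simple normal crossing divisor in a complex manifold extends to a holomorphic vector bundle~\cite[II.5]{De}. We extend $E_x$ over $\rho^{-1}(W_x)$ in this way, for each $x$, and glue. The result is an Azumaya algebra $\cA$ on $X$ with $r[\cA]=\beta$.

The last assertion follows from Proposition~\ref{many}.
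\end{proof}

\begin{rem}
The theorem contains an integrality condition. If $\alpha_B$ comes from an Azumaya algebra, then $B(\lambda,\lambda')\in\Z$ for all $\lambda\in\ker(\Lambda\to A)$ and all $\lambda'\in\Lambda$. For the gerbe to have finite order, it is enough that these periods be rational.
\end{rem}

\begin{thm}\label{main}
There exist normal compact K\"ahler varieties $X$ with exactly one singular point, which is terminal, of each of the following kinds.
\begin{enumerate}
\item[\rm(a)] The dimension is any $n\geq3$, the singularity is $\C^n/\{\pm1\}$, and
\[\Br(X)\cong(\Z/2)^{n(2n-1)},\qquad\Br'(X)\supset(\Q/\Z)^{n(2n-1)}.\]
\item[\rm(b)] The dimension is any $n\geq3$, the singularity is a cyclic quotient, and
\[\Br(X)=0,\qquad\Br'(X)\supset(\Q/\Z)^{n^2}.\]
\item[\rm(c)] The dimension is $4k$ for any $k\geq3$, all local rings of $X$ are factorial, and
\[\Br(X)=0,\qquad\Br'(X)\supset(\Q/\Z)^{2k(2k+1)}.\]
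\end{enumerate}
\end{thm}

\begin{proof}
Take $T$ and $G$ from Lemma~\ref{exist}, and let $\Sigma=\{o\}$. Then $A=\Lambda_G$. Apply Theorem~\ref{brauer}, Proposition~\ref{many} and Lemma~\ref{table}.
\end{proof}

\begin{cor}
The equality $\Br(X)=\Br'(X)$ holds for all compact K\"ahler varieties of dimension $n$ with terminal singularities if and only if $n\leq2$.
\end{cor}

\begin{proof}
For $n\geq3$, use Theorem~\ref{main}. A terminal variety of dimension at most two is smooth. For curves $\Br'$ is zero. A compact K\"ahler surface has even $b_1$, and equality holds for smooth compact surfaces with $b_1\neq1$ by~\cite{Sc}.
\end{proof}

\section{Kummer Varieties}

Now let $G=\{\pm1\}$, so that $Z$ is the Kummer variety of $T$. Its singular set is identified with the $\mathbb F_2$-vector space $T[2]\cong\Lambda/2\Lambda$. For any subset $\Sigma\subset T[2]$, let $T_\Sigma$ be the blow-up of $T$ at the points of $T[2]\setminus\Sigma$, and put
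\[K_\Sigma=T_\Sigma/\{\pm1\}.\]
Over each $x\notin\Sigma$ there is an exceptional divisor $D_x\cong\mathbb P^{n-1}$ in $K_\Sigma$, with normal bundle $\cO(-2)$. Let $\Aff(\Sigma)\subset\mathbb F_2^\Sigma$ be the space of restrictions to $\Sigma$ of affine functions on $T[2]$.

\begin{thm}\label{kummer}
Let $T$ be a generic torus. For every $\Sigma$ there is an exact sequence
\[0\longrightarrow\mathbb F_2^\Sigma/\Aff(\Sigma)\longrightarrow\Br'(K_\Sigma)\overset{r}{\longrightarrow}(\Q/\Z)^{n(2n-1)}\longrightarrow0 .\]
If $\Sigma$ is non-empty and its affine span has codimension $c$ in $T[2]$, then
\[\Br(K_\Sigma)\cong(\Z/2)^{c(c-1)/2}.\]
If $\Sigma$ is empty, then $\Br(K_\Sigma)=\Br'(K_\Sigma)$.
\end{thm}

\begin{proof}
We first classify the flat relative gerbes for $\Phi$. The universal cover $V\setminus\frac12\Lambda$ of $N$ is $2$-connected, so $H^i(N,\mu)=H^i(\Gamma,\mu)$ for $i\leq2$. Consider the Hochschild--Serre spectral sequence of $\Lambda\subset\Gamma$. We have $H^2(G,\mu)=0$. Also $H^1(G,\Hom(\Lambda,\mu))=0$, since $G$ acts by inversion on a divisible group. The term $H^2(\Lambda,\mu)^G=H^2(\Lambda,\mu)$ is divisible, and the targets of its differentials are killed by $2$. So these differentials vanish, and
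\[H^2(N,\mu)\cong H^2(T,\mu)\cong(\Q/\Z)^{n(2n-1)}.\]

Each link is a real projective space, so $H^1(M,\mu)=\mathbb F_2^{T[2]}$. The abelianization of $\Gamma$ is $\Lambda/2\Lambda\times G$, and the involution fixing $\lambda/2$ is $(\lambda,-1)$. Hence the image of $H^1(N,\mu)$ in $H^1(M,\mu)$ consists of the affine functions. By~\eqref{les} and Lemma~\ref{link}, we get an exact sequence
\begin{equation}\label{rel}
0\to\mathbb F_2^{T[2]}/\Aff(T[2])\to H^2(\Phi,\mu)\to H^2(T,\mu)\to0 .
\end{equation}

Next we pass to $K_\Sigma$. For $x\notin\Sigma$, the open set $\rho^{-1}(W_x)$ retracts onto $D_x$. Lemma~\ref{glue} gives an exact sequence
\[0\longrightarrow H^2(\Phi,\mu)\longrightarrow H^2(K_\Sigma,\mu)\longrightarrow\bigoplus_{x\notin\Sigma}H^2(D_x,\mu).\]
The group $H^2(K_\Sigma,\Q)$ embeds in $H^2(T_\Sigma,\Q)$. The rational $(1,1)$-classes on $T_\Sigma$ are spanned by the exceptional divisors, because $T$ is generic. So by~\eqref{kum}, the kernel of $H^2(K_\Sigma,\mu)\to\Br'(K_\Sigma)$ consists of the classes $\sum a_x[D_x]$ with $a_x\in\Q/\Z$. Such a class restricts to $-2a_x$ on $D_x$. It follows that $H^2(\Phi,\mu)\to\Br'(K_\Sigma)$ is onto, and that its kernel is generated by the classes $\frac12[D_x]$.

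The class $\frac12[D_x]$ is that of the gerbe of square roots of $\cO(D_x)$. Away from $D_x$, the canonical section gives the square root $\cO$. Near $D_x$, the pull-back of $\cO_{\mathbb P^{n-1}}(-1)$ is a square root. On $W_x\setminus x$ the two differ by the non-trivial double cover. Hence $\frac12[D_x]$ is the image in~\eqref{rel} of the indicator function of $x$. Dividing~\eqref{rel} by these functions gives the stated sequence.

Suppose $\Sigma\neq\emptyset$. Translations by $T[2]$ commute with $-1$, so we may assume $0\in\Sigma$. Then $A=T[2]/\langle\Sigma\rangle\cong(\Z/2)^c$, and Theorem~\ref{brauer} gives $\Br(K_\Sigma)$.

Suppose $\Sigma=\emptyset$, and let $\alpha\in\Br'(K_\emptyset)$. By~\eqref{kum} and the blow-up formula, its pull-back to $T_\emptyset$ comes from $\Br'(T)$. Since $\Br'(T)=\Br(T)$ by~\cite{EN}, this pull-back carries a twisted bundle. The map $T_\emptyset\to K_\emptyset$ is a finite surjection of manifolds, so it is flat. The direct image of the twisted bundle is therefore an $\alpha$-twisted bundle.
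\end{proof}

\begin{exmp}
Take the trivial gerbe on $N$. As its quasi-line bundle, take the flat line bundle on $M$ which is non-trivial around exactly one singular point of $Z$. The indicator function of a point of $T[2]$ is not affine. So this relative gerbe defines a class of order two in $\Br'(Z)$. It is not the class of an Azumaya algebra, because $c=0$ and $\Br(Z)=0$. In fact, by Corollary~\ref{trivial}, every vector bundle on $Z$ is trivial. The same local line bundle appears in the non-separated example of~\cite{EHKV}. There it compares two copies of one singular point. Here the flat connection compares distinct points of a Hausdorff space.
\end{exmp}

\begin{rem}
If the complex structure of $T$ is deformed to that of an abelian variety, then $K_\Sigma$ becomes projective and its topology does not change. For such a structure $\Br=\Br'$, by Gabber's theorem and the comparison results in~\cite[Section 1]{Sc}. So the equality is not preserved under locally trivial K\"ahler deformation.
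\end{rem}

\chapter{A Smooth K\"ahler Example}

\section{A Relative Gerbe over an Open Subset of a Torus}

By Lemma~\ref{exist}, we can choose a three-dimensional torus $T$ such that $T\times T$ is generic. Let $T_+\subset T$ be a small open ball with boundary sphere $S$. Let $T_-$ be the complement of the closed ball. Put
\[Y=(T\times T\times T)\setminus(S\times S\times S).\]
This is a K\"ahler manifold of dimension nine. It is covered by the six connected open sets
\[Y_a=\{(x_1,x_2,x_3)\mid x_i\in T_\epsilon\},\qquad a=(i,\epsilon)\in\{1,2,3\}\times\{+,-\}.\]
The nerve of this cover is the boundary of an octahedron. In particular, $Y$ is connected.

For $\zeta\in\mu$, define an alternating cochain $t$ by giving it the value $\zeta$ on the triangle $(1,+),(2,+),(3,+)$ and the value $1$ on the other seven triangles. No four of the sets meet, so $t$ is a cocycle. Let $\alpha_\zeta\in\Br'(Y)$ be its class.

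In the terms of Lemma~\ref{glue}, take $W=Y_{(3,+)}$ and let $N$ be the union of the other five sets. Then $\alpha_\zeta$ is glued from a relative gerbe consisting of the trivial gerbe on $N$ and a flat line bundle on $N\cap W$.

\section{The Holonomy Obstruction}

\begin{thm}
If $\zeta\neq1$, then $\alpha_\zeta\notin\Br(Y)$. Thus $\Br'(Y)/\Br(Y)$ contains $\Q/\Z$.
\end{thm}

\begin{proof}
Suppose $(E_a,\varphi_{ab})$ is a $t$-twisted bundle. Choose points $p_\pm\in T_\pm$. For $a=(i,\epsilon)$, let
\[Z_a=\{x_i=p_\epsilon\}\subset Y_a.\]
Each $Z_a$ is a copy of $T\times T$. By Proposition~\ref{voisin}, $E_a|_{Z_a}$ has a standard connection. For an edge $ab$ of the nerve, $Z_a\cap Z_b$ is a copy of $T$, and both connections restrict to standard connections on it. By Lemma~\ref{standard}, $\varphi_{ab}$ is parallel along $Z_a\cap Z_b$.

Choose a smooth path $\gamma:[0,1]\to T$ from $p_+$ to $p_-$. The map $\gamma\times\gamma\times\gamma$ sends the six faces of the cube $[0,1]^3$ into the six tori $Z_a$. Let $R_a$ be the space of parallel sections of the pull-back of $E_a$ to the corresponding face. The face is contractible, so evaluation at any of its points identifies $R_a$ with the fiber. Along the common edge of two faces, $\varphi_{ab}$ defines a linear isomorphism $f_{ab}:R_b\to R_a$. Evaluation at the corners of the cube gives
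\[f_{ab}f_{bc}f_{ca}=t_{abc}.\]

The seven triangles of the nerve on which $t=1$ form a disc, and the $f_{ab}$ define a local system on this disc. Its monodromy around the boundary is therefore the identity. But this boundary is also the boundary of the eighth triangle, so the monodromy is the scalar $\zeta^{\pm1}$. Since $R_a\neq0$, we get $\zeta=1$.
\end{proof}

\end{document}
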